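# A short proof of shock formation for the rotating shallow water equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xie proved that short-pulse solutions of the two-dimensional rotating shallow water equations form shocks, with vorticity and without symmetry. We give a short proof that works directly with the first-order system. It rests on one weighted $L^2$ estimate for Alinhac's good unknown, followed by Taylor's formula in time. The proof also removes the compatibility conditions on the data and gives the constant in the blow-up rate.

## 1. Introduction

The rotating shallow water equations on $\mathbb R\times\mathbb T$ are

$$
Dh+h\operatorname{div}v=0,\qquad Dv+\nabla h=(v^2,-v^1),\qquad D=\partial_t+v\cdot\nabla. \tag{1}
$$

Put $\rho=\log h$ and $c=\sqrt h$. The specific vorticity is $\zeta=(\partial_1v^2-\partial_2v^1)/h$. The potential vorticity $q=\zeta+1/h$ satisfies $Dq=0$.

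We consider short-pulse data

$$
(\rho,v^1,v^2)|_{t=0}=\delta\,(\phi_0,\phi_1,\psi)\Big(\frac{1-x_1}{\delta},x_2\Big),\qquad x_1\ge 1-\delta. \tag{2}
$$

The profiles are smooth functions of $(s,y)\in(-\infty,1]\times\mathbb T$ that vanish for $s\le0$. They may depend on $\delta$, provided they obey uniform bounds. As in [CX], we study the solution in the region that these data determine.

### Results

**Theorem 1.** *Fix an integer $n\ge5$ and $K\ge1$. Suppose that*

$$
\|(\phi_0,\phi_1,\psi)\|_{C^{n+5}}\le K,\qquad \max a_0\ge 1/K,\qquad\text{where } a_0=\tfrac34\partial_s(\phi_0+\phi_1).
$$

*If $0<\delta\le\delta_0(n,K)$, there are a time*

$$
T_*=\frac1{\max a_0}+O(\delta)
$$

*and a smooth function $X(t,s,y)$ on $[0,T_*)\times(-\infty,1]\times\mathbb T$, with $X|_{t=0}=s$ and $J:=X_s>0$, for which the following statements hold. All constants depend only on $n$ and $K$.*

**(a) Regularity.** *Problem (1)–(2) has a unique smooth solution in the region $\Omega$ parametrized by*

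$$
x_1=1+t-\delta X(t,s,y),\qquad x_2=y. \tag{3}
$$

*The surfaces $s=\mathrm{const}$ are characteristic. In the coordinates $(t,s,y)$, the functions $\delta^{-1}(\rho,v)$ and $X-s$ are bounded by $C$, as are their derivatives of order at most $n$ with respect to $(t+\delta)\partial_t,\partial_s,\partial_y$.*

**(b) Collapse of the characteristics.** *We have $J=1-ta_0+O(\delta)$ and*

$$
C^{-1}(T_*-t)\le\min_{s,y}J\le C(T_*-t).
$$

**(c) Blow-up.** *We have $|\nabla(\rho,v)|\le C/(T_*-t)$ in $\Omega$. At every $(s,y)$ with $J(T_*,s,y)=0$, each of $\partial_1\rho$, $\partial_1v^1$ and $\partial_1\zeta$ equals*

$$
-\frac{2/3+O(\delta)}{T_*-t}\qquad\text{for } T_*/2\le t<T_*.
$$

**(d) Potential vorticity.** *In $\Omega$ we have $\|\nabla q(t)\|_\infty\le C\|\nabla q(0)\|_\infty$, and $q\equiv1$ for $t\ge C\delta$.*

The main theorem of Chen and Xie [CX, Theorem 1.1] is the following special case.

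**Corollary 2.** *Let $\psi=\delta\phi_2$ and $L_{\rm f}=D+c\,\partial_1$. Suppose that*

$$
|L_{\rm f}(\rho,v^1)|+|L_{\rm f}\zeta|\lesssim\delta\quad\text{at }t=0, \tag{4}
$$

*and that $\max\partial_s\phi_1\ge1$. For small $\delta$, a shock forms at time*

$$
T_*=\frac{2}{3\max\partial_s\phi_1}+O(\delta)<1.
$$

*The solution stays bounded, while $|\partial_1\rho|$, $|\partial_1v^1|$ and $|\partial_1\zeta|$ are at least $1/(2(T_*-t))$ along a curve as $t\to T_*$.*

*Proof.* By (1), at $t=0$ we have $L_{\rm f}v^1=\delta^2\phi_2+h\,\partial_s\phi_0-c\,\partial_s\phi_1$. So (4) gives $a_0=\frac32\partial_s\phi_1+O(\delta)$, and Theorem 1 applies. ∎

### Previous work

Shock formation without symmetry was first proved by Alinhac [A2], for quasilinear wave equations. He used Nash–Moser iteration and a nondegeneracy assumption on the data. Christodoulou [C] (see also [CM]) removed both for irrotational fluids by developing the Lorentzian geometry of the sound cones. His method was adapted to short pulses by Miao and Yu [MY] and to flows with vorticity by Luk and Speck [LS]. It also underlies the recent papers [KWYY] and [DXY]. The latter removes conditions of type (4) for the steady potential equation.

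For the Euler equations with nondegenerate data there are two further approaches. Buckmaster, Shkoller and Vicol [BSV] use modulated self-similar variables. Shkoller and Vicol [SV] use differentiated Riemann variables in coordinates adapted to the fast characteristics.

For system (1), Huang and Xie [HX] proved finite-time breakdown without identifying the singularity. To my knowledge, the only previous proof of Corollary 2 is that of Chen and Xie [CX], which follows [CM] and [LS]. It uses covariant wave equations, null frames, two multipliers, renormalized transport equations for top-order geometric quantities, separate vorticity energies, and a descent through a hierarchy of energies starting at order 20.

### What is new

The main contribution is the proof, which needs none of those tools. It has three ingredients.

1. We commute the first-order system with coordinate derivatives. One algebraic identity, (23), removes all terms that lose a derivative.
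2. A single energy $E$ satisfies $E'\le 2E/(T-t)$ up to integrable errors.
3. This energy contains time derivatives. Two integrations in time therefore give nonsingular bounds, and this replaces the descent scheme.

Nine commutations suffice. The only outside results used are Sobolev embedding and the classical local theory recalled in Lemma 3. Theorem 1 is also stronger than Corollary 2, since it needs neither (4) nor $v^2=O(\delta^2)$. No nondegeneracy is assumed.

Several ideas are borrowed. Coordinates of type (3) appear in [A2] and [SV], and the good unknown is Alinhac's [A1]. Allowing the top-order energy to blow up is Christodoulou's idea [C]. Controlling slower waves by their flux through the fast characteristics follows [LS] and [Sp]. Our argument uses the smallness of $\delta$ and, unlike [C] and [SV], stops at the first singular time.

## 2. The equations in characteristic coordinates

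Define $W=(w,z)=(w,z_1,z_2)$ by

$$
c=1+\tfrac\delta2(w+z_1),\qquad v^1=\delta(w-z_1),\qquad v^2=\sqrt2\,\delta z_2 .
$$

We split any vector in $\mathbb R^3$ in the same way, as $V=(V^w,V^z)\in\mathbb R\times\mathbb R^2$. System (1) becomes the symmetric hyperbolic system

$$
\partial_tW+(v^1+cS_1)\partial_1W+B\,\partial_2W=RW,\qquad B=v^2+cS_2, \tag{5}
$$

where

$$
S_1=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&0\end{pmatrix},\quad
S_2=\frac1{\sqrt2}\begin{pmatrix}0&0&1\\0&0&1\\1&1&0\end{pmatrix},\quad
R=\frac1{\sqrt2}\begin{pmatrix}0&0&1\\0&0&-1\\-1&1&0\end{pmatrix}.
$$

From now on $\partial_t$ is taken at fixed $(s,y)$. Under (3),

$$
\partial_t|_x=\partial_t+\frac{1-\delta X_t}{\delta J}\partial_s,\qquad
\partial_1=-\frac1{\delta J}\partial_s,\qquad
\partial_2=\partial_y-\frac{X_y}{J}\partial_s. \tag{6}
$$

We let $X$ solve the eikonal equation

$$
X_t+\delta^{-1}\big(v^1+\delta X_yv^2+cg-1\big)=0,\qquad g=\sqrt{1+\delta^2X_y^2}. \tag{7}
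$$

Then (5) reads

$$
JG+AW_s=0,\qquad G=W_t+BW_y-RW,\qquad A=\frac c\delta\,(g-S_1-\delta X_yS_2). \tag{8}
$$

The matrix $S_1+\delta X_yS_2$ has eigenvalues $g,0,-g$. Hence $A\ge0$, and its kernel is spanned by $k=(g+1,\ g-1,\ \sqrt2\,\delta X_y)$. Expanding gives

$$
A=\Big(\frac1\delta+\frac{w+z_1}2\Big)(1-S_1)-cX_yS_2+\frac{\delta cX_y^2}{1+g}. \tag{9}
$$

Let $F$ denote a smooth scalar- or vector-valued function of $(\delta,W,W_s,W_y,X_s,X_y)$, smooth also at $\delta=0$. It may change at each occurrence, and it never contains time derivatives. With $\Lambda=\operatorname{diag}(2,1)$, equations (8) and (7) are

$$
Jw_t+\tfrac1{\sqrt2}\big(J\partial_yz_2-X_y\partial_sz_2-Jz_2\big)=\delta F, \tag{10}
$$

$$
Jz_t+\delta^{-1}\Lambda z_s=F, \tag{11}
$$

$$
X_t+\tfrac32w-\tfrac12z_1=\delta F. \tag{12}
$$

Multiplying (8) by $k$ gives $k\cdot G=0$. This is a second equation for $w$, which does not degenerate as $J\to0$:

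$$
w_t+\tfrac1{\sqrt2}(\partial_yz_2-z_2)=\delta\,(F+F\cdot z_t). \tag{13}
$$

Let $W_0=(w_0,z_{1,0},z_{2,0})$ be the initial value of $W$, and let $\Sigma=[0,1]\times\mathbb T$. A *solution on $[0,T)$* is a smooth pair $(W,X)$ on $[0,T)\times(-\infty,1]\times\mathbb T$ that satisfies (7)–(8), has $J,c>0$, equals $(W_0,s)$ at $t=0$, and equals $(0,s)$ for $s\le0$.

**Lemma 3.** *There is a unique maximal solution, defined on some interval $[0,T_*)$. In $\Omega$ it agrees with any $C^1$ solution of (1)–(2). If $T_*<\infty$, $c\ge\frac12$, and $(W,X)$ is bounded in $C^5([0,T_*)\times\Sigma)$, then $\inf J=0$.*

*Proof.* The difference $f$ between $W$ and another $C^1$ solution of (5) satisfies $J(f_t+Bf_y)+Af_s=O(|f|)$ locally. Since $A\ge0$ at $s=1$, the usual $L^2$ domain-of-dependence argument shows that $f$ vanishes if it does so initially.

For existence we use the classical theorem on symmetric hyperbolic systems ([K]; [M, Chapter 2]). It says that data in $C_c^\infty(\mathbb R\times\mathbb T)$ give a smooth solution of (5), whose existence time and $C^2$ norm are controlled by the $H^4$ norm of the data.

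Given $(W,X)$ at a time $t_1$, extend $W$, as a function of $x$, to $C_c^\infty(\mathbb R\times\mathbb T)$ and solve (5). The solution vanishes for $x_1\ge1+t$ by finite speed of propagation. For each $s$, (7) is now a Hamilton–Jacobi equation in $(t,y)$. The method of characteristics solves it uniquely, and smoothly in $s$, for a time controlled by the $C^2$ norms of $W$ and $X(t_1)$. Both $J$ and $c$ satisfy linear homogeneous transport equations, so they stay positive. This proves local existence and uniqueness.

Suppose now that the bounds in the last assertion hold and that $\inf J>0$. Flatten the boundary $s=1$ and apply Seeley's extension operator [Se], which preserves smoothness and is bounded on each $C^k$. This gives extensions that are bounded in $H^4$ uniformly in $t_1<T_*$. The local existence time is then independent of $t_1$, contradicting maximality. ∎

## 3. The a priori estimate

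Throughout, $\delta$ is small in terms of $n$ and $K$. Set

$$
N=n+4,\qquad \theta=t+\delta,\qquad \omega=\delta/\theta,\qquad \varepsilon=\delta^{1/4}.
$$

We use the commuting vector fields and pointwise norms

$$
Z=(Z_0,Z_1,Z_2)=(\theta\partial_t,\partial_s,\partial_y),\qquad |f|_j=\sum_{|\alpha|\le j}|Z^\alpha f|.
$$

The factor $\theta$ accommodates the slower waves, which cross $\Sigma$ in time $O(\delta)$.

Let $a=\frac32\partial_sw_0$ and $a_*=\max a$. Then $\|W_0\|_{C^{N+1}}\le C$, $a=a_0+O(\delta)$, and $C^{-1}\le a_*\le C$. We compare the solution with

$$
\bar W=(w_0,\bar z),\qquad
\bar z=\big(z_{1,0}(s-2t/\delta,y),\ z_{2,0}(s-t/\delta,y)\big),\qquad
\bar X=s-\tfrac32tw_0 .
$$

Here $\bar X_s=1-ta$ and $\bar z_t+\delta^{-1}\Lambda\bar z_s=0$. Since $\bar z=0$ for $t\ge\delta$, we have $|\bar z|_{N+1}\le C\omega$. Put

$$
U=W-\bar W,\qquad Y=X-\bar X.
$$

These vanish at $t=0$ and for $s\le0$.

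**Lemma 4.** *At $t=0$ we have $|U|_N+|Y|_N\le C\delta$.*

*Proof.* Equations (10)–(12) give

$$
JZ_0U^w=\theta F,\qquad
JZ_0U^z=-\frac\theta\delta\Lambda U^z_s+(ta-Y_s)Z_0\bar z+\theta F,\qquad
Z_0Y=\theta\big(F-\tfrac32U^w\big).
$$

At $t=0$ we have $J=1$, and $t$, $\theta$ and all their $Z$-derivatives are $O(\delta)$. Divide the first two equations by $J$, differentiate, and induct on the number of factors $Z_0$ in $Z^\alpha$. ∎

**Proposition 5.** *Let $(W,X)$ be a solution on $[0,T)$, $T<\infty$, with*

$$
|U|_n+|Y|_n\le\varepsilon\quad\text{on }[0,T)\times\Sigma. \tag{14}
$$

*Then $a_*T\le1+\varepsilon$ and $|U|_n+|Y|_n\le C\delta^{1/2}$, with $C$ independent of $T$ and $\delta$.*

The proof takes five steps.

### Step 1. Consequences of (14)

Since $0<J=1-ta+Y_s$, we have $a_*T\le1+\varepsilon$. Hence $\theta\le C$, $|\bar W|_{N+1}+|\bar X|_{N+1}\le C$, $|W|_n+|X|_n\le C$, and $c\ge\frac12$.

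Next, $J-tJ_t=1+Y_s-tY_{st}\ge1-\varepsilon$, so $\partial_t(J/t)\le-(1-\varepsilon)t^{-2}$. Integrating from $t$ to $T$ and using $J>0$ gives

$$
J\ge(1-\varepsilon)(1-t/T)\ge(1-2\varepsilon)\,a_*(T-t). \tag{15}
$$

The formula $J=1-ta+Y_s$ also shows that

$$
\text{at every point, either } J\ge\tfrac12\text{ or }\theta\ge C^{-1}. \tag{16}
$$

Therefore $\omega\le C(J+\delta)$, and

$$
\tfrac32w_s=a+O(\varepsilon),\qquad z_s=O(J+\varepsilon). \tag{17}
$$

For $|\alpha|\le N$ define

$$
\xi_\alpha=\frac{Z^\alpha Y}{J},\qquad V_\alpha=Z^\alpha U-\xi_\alpha W_s .
$$

The vector $V_\alpha$ is the good unknown. With $\kappa=a_*/3$, define nonnegative functions $e,d,r$ by

$$
e^2=\sum_{|\alpha|\le N}\big(|V_\alpha|^2+\kappa^2\xi_\alpha^2\big),\qquad
d^2=\sum_{|\alpha|\le N}|V_\alpha^z|^2,\qquad
r=d+(J+\varepsilon)e+\omega .
$$

The energy density will be $Je^2$, the flux will control $d^2/\delta$, and errors of size $r$ will be harmless. The definitions and (17) give

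$$
|U|_N\le Ce,\qquad |Y|_N\le CJe,\qquad |U^z|_N+|z|_N+(\delta+\omega)(1+e)\le Cr. \tag{18}
$$

### Step 2. Commutation

Let $\beta=v^2+\delta cX_y/g$, which has the form $\delta F$. Note that $\partial A/\partial X_y=\beta-B$. Linearize (7) and (8) with respect to the first derivatives of $(W,X)$, keeping undifferentiated $W$ fixed. This gives, respectively, the operators

$$
L\dot Y=\dot Y_t+\beta\dot Y_y,\qquad
\mathcal L(\dot U,\dot Y)=P\dot U+\dot Y_s\,G+\dot Y_y(\beta-B)W_s,
$$

where $P=J(\partial_t+B\partial_y)+A\partial_s$.

We claim that for $(\dot U,\dot Y)=Z^\alpha(U,Y)$ with $|\alpha|\le N$,

$$
\mathcal L(\dot U,\dot Y)^w=O(r),\qquad
\mathcal L(\dot U,\dot Y)^z=O(1+e/\theta),\qquad
L\dot Y=-\tfrac32\dot U^w+O(r). \tag{19}
$$

To prove this, apply $Z^\alpha$ to (10)–(12). The *remainder* of a term is its $Z^\alpha$-derivative minus its contribution to $\mathcal L(\dot U,\dot Y)$ or $L\dot Y$. We estimate the remainders using two rules.

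First, $\partial_tZ_0=(Z_0+1)\partial_t$ and $\partial_t=\theta^{-1}Z_0$, so

$$
[Z^\alpha,\partial_t]f=O(|f_t|_{N-1}),\qquad |f_t|_j\le C\theta^{-1}|f|_{j+1}. \tag{20}
$$

Second, $N\le2n-1$, so at most one factor in any Leibniz expansion receives $n$ or more derivatives. In particular, let $\partial\in\{\partial_s,\partial_y\}$ and $f=\bar f+\tilde f$. Expanding $(\partial\bar X+\partial Y)(\bar f+\tilde f)$ and using (14) and (18) gives

$$
\begin{aligned}
Z^\alpha(f\,\partial X)={}&\partial X\,Z^\alpha\tilde f+f\,\partial\dot Y+Z^\alpha(\bar f\,\partial\bar X)\\
&+O\Big(|\tilde f|_{N-1}+\big(|\bar f|_N+|\tilde f|_{n-1}\big)Je\Big).
\end{aligned}\tag{21}
$$

Below, $f$ is always split according to $W=\bar W+U$. There are five kinds of terms.

**(i) The terms $F$.** By the chain rule, $|F|_{n-1}\le C$ and $|F|_{N-1}\le C(1+e)$. The linearization contains all terms of $Z^\alpha F$ with $N+1$ derivatives of $U$ or $Y$. So the remainder of $F$ is $O(1+e)$, and that of $\delta F$ is $O(r)$.

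**(ii) The terms containing $z_2$ in (10).** By (21), their remainders are $O(\omega+|U^z|_N+Je)=O(r)$.

**(iii) The term $Jw_t$.** Here $\bar f=0$ and $\tilde f=w_t$. Equation (13), together with (i) and (20), gives

$$
|w_t|_{n-1}\le C,\qquad |w_t|_{N-1}\le C\big(|z|_N+\omega(1+e)\big)\le Cr.
$$

By (20) and (21), the remainder is $O(r)$.

**(iv) The left side of (11).** By (20) and (21), its remainder is

$$
Z^\alpha\big((1-ta)\bar z_t+\delta^{-1}\Lambda\bar z_s\big)+O(e/\theta)
=-Z^\alpha\Big(a\,\frac t\theta\,Z_0\bar z\Big)+O(e/\theta)=O(1+e/\theta).
$$

**(v) Equation (12).** It reads $Y_t+\frac32U^w=\frac12z_1+\delta F$. Thus

$$
L\dot Y+\tfrac32\dot U^w=O(r+|Y_t|_{N-1}).
$$

The equation gives $|Y_t|_{N-1}\le C(e+\omega)$, while (20) gives $|Y_t|_{N-1}\le CJe/\theta$. By (16), one of these bounds is $O(r)$ at each point.

This proves (19).

We also differentiate (10)–(12) once in $s$. The only terms outside the linearization are those where $\partial_s$ falls on an undifferentiated $W$. With (17), this gives

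$$
\mathcal L(W_s,J)^w=O(J+\delta),\qquad \mathcal L(W_s,J)^z=O(1),\qquad LJ=-a+O(J+\varepsilon). \tag{22}
$$

### Step 3. The equations for the good unknown

For any scalar function $\xi$,

$$
\mathcal L(\xi W_s,\xi J)=\xi\,\mathcal L(W_s,J)+J(L\xi)\,W_s. \tag{23}
$$

Indeed, on the left side the coefficient of $\xi_s$ is $AW_s+JG=0$. The coefficient of $\xi_y$ is $JBW_s+J(\beta-B)W_s=J\beta W_s$, and that of $\xi_t$ is $JW_s$.

Take $\xi=\xi_\alpha$ and $V=V_\alpha$, so that $(\dot U,\dot Y)=(V,0)+(\xi W_s,\xi J)$. By (17), (19) and (22),

$$
JL\xi=L\dot Y-\xi LJ=-\tfrac32(V^w+\xi w_s)+a\xi+O(r)=-\tfrac32V^w+O(r). \tag{24}
$$

By (23),

$$
PV=\mathcal L(\dot U,\dot Y)-\xi\,\mathcal L(W_s,J)-J(L\xi)W_s.
$$

Inserting (17), (19), (22) and (24), we obtain

$$
(PV)^w=aV^w+O(r),\qquad (PV)^z=O(1+e/\theta). \tag{25}
$$

No derivative of order $N+1$ appears on the right of (24) or (25).

### Step 4. The energy estimate

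Since $A$ and $B$ are symmetric,

$$
\partial_t(J|V|^2)+\partial_y(JBV\cdot V)+\partial_s(AV\cdot V)=2V\cdot PV+MV\cdot V, \tag{26}
$$

where $M=J_t+(JB)_y+A_s$. By (22), $J_t=-a+O(J+\varepsilon)$. By (9), $A_s$ is bounded. The $(1,1)$ entries of $A_s$ and $(JB)_y$ are $O(\delta)$. Hence $MV\cdot V=-a(V^w)^2+O(re)$. By (25), the right side of (26) equals

$$
a(V^w)^2+O\big(re+d(1+e/\theta)\big).
$$

In the same way, (24) gives

$$
\partial_t(J\xi^2)+\partial_y(J\beta\xi^2)=-3\xi V^w-a\xi^2+O(re). \tag{27}
$$

We have $-a\le CJ$, because $J\ge1-\varepsilon$ wherever $a<0$. The choice $\kappa=a_*/3$ gives

$$
3\kappa^2|\xi V^w|\le\tfrac12a_*\big(|V|^2+\kappa^2\xi^2\big).
$$

Add (26) and $\kappa^2$ times (27), and sum over $\alpha$. The resulting right side is at most

$$
\big(\tfrac32a_*+C\varepsilon\big)e^2+CJe^2+C\omega e+Cd(1+e/\theta).
$$

Now multiply by $2-s$ and integrate over $\Sigma$. Define

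$$
E(t)=\int_\Sigma(2-s)\,Je^2\,ds\,dy.
$$

Since $V=0$ at $s=0$ and $A\ge0$ at $s=1$,

$$
\int_\Sigma(2-s)\,\partial_s(AV\cdot V)\ge\int_\Sigma AV\cdot V\ge\int_\Sigma\Big(\frac{|V^z|^2}{2\delta}-C|V^z||V|\Big).
$$

The last inequality follows from (8), using $c\ge\frac12$, $g\ge1$ and $(S_2)_{11}=0$. Consequently

$$
E'+\int_\Sigma\frac{d^2}{2\delta}\le\big(\tfrac32a_*+C\varepsilon\big)\int_\Sigma(2-s)e^2+CE+C\int_\Sigma\big(\omega e+d(1+e/\theta)\big).
$$

By (15), the first term on the right is at most $2E/(T-t)$ for small $\delta$. By Young's inequality and $\omega=\delta/\theta$, the last term is at most

$$
\int_\Sigma\frac{d^2}{2\delta}+C\delta+\frac{C\delta}{\theta^2}\int_\Sigma e^2.
$$

By (16), $\delta\theta^{-2}\le C\delta+2J\delta\theta^{-2}$. The part $C\delta\int e^2$ can be included in the $C\varepsilon$ of the first term. We arrive at

$$
E'\le\Big(\frac2{T-t}+C+\frac{C\delta}{\theta^2}\Big)E+C\delta .
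$$

We have $\int_0^\infty\delta\theta^{-2}dt=1$, and $E(0)\le C\delta^2$ by Lemma 4. Gronwall's inequality gives $E\le C\delta(1-t/T)^{-2}$. By (15) and (18),

$$
\big\||U|_N+|Y|_N\big\|_{L^2(\Sigma)}\le C\delta^{1/2}(1-t/T)^{-3/2}. \tag{28}
$$

### Step 5. Taylor's formula

Let $f=Z^\alpha(U,Y)$ with $|\alpha|\le N-2$. By (28),

$$
\|f\|_{L^2}+\theta\|f_t\|_{L^2}+\theta^2\|f_{tt}\|_{L^2}\le C\delta^{1/2}(1-t/T)^{-3/2}.
$$

For $t\le T/2$ this gives $\|f\|_{L^2}\le C\delta^{1/2}$. For $t\ge T/2$ we have $\theta\ge T/2$, and Taylor's formula at $T/2$ gives

$$
\|f(t)\|_{L^2}\le C\delta^{1/2}\Big(1+\int_{T/2}^{T}\frac{T-t'}{T^2}\Big(1-\frac{t'}T\Big)^{-3/2}dt'\Big)\le C\delta^{1/2}.
$$

Since $N-2=n+2$ and $H^2(\Sigma)\subset L^\infty(\Sigma)$, we conclude that $|U|_n+|Y|_n\le C\delta^{1/2}$. This proves Proposition 5. ∎

## 4. Proof of Theorem 1

**Part (a).** Take the maximal solution of Lemma 3. By Lemma 4, (14) holds strictly at $t=0$. Since $C\delta^{1/2}<\varepsilon$, Proposition 5 and continuity show that (14) holds on all of $[0,T_*)$ and that $T_*<\infty$. This proves (a).

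In particular, $J$ extends continuously to $t=T_*$. By Lemma 3,

$$
\min_\Sigma J(T_*,\cdot)=0. \tag{29}
$$

**Part (b) and the value of $T_*$.** Write $\|f\|_j=\sup_\Sigma|f|_j$ at a fixed time. Equation (11) reads $\Lambda z_s=-\omega JZ_0z+\delta F$. Differentiating, and then integrating from $s=0$, gives

$$
\|z\|_j\le C\big(\omega\|z\|_{j+1}+\delta\big),\qquad j\le n-1.
$$

Using this for $j=3$ and $j=2$, we get $\|z\|_2\le C(\omega^2+\delta)$. By (13), $|w_{st}|\le C(\omega^2+\delta)$. Since $\int_0^\infty\omega^2dt=\delta$, integration in time and (12) give successively

$$
\tfrac32w_s=a+O(\delta),\qquad J_t=-a+O(\omega^2+\delta),\qquad J=1-ta+O(\delta). \tag{30}
$$

By (29), $a_*T_*=1+O(\delta)$. Since $a=a_0+O(\delta)$, this gives the stated formulas for $T_*$ and $J$. The lower bound on $\min J$ is (15) with $T=T_*$. The upper bound follows from (29) and $|J_t|\le C$.

**Part (d).** By (6) and (7), the coordinate $s$ increases along particle paths at the rate

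$$
Ds=\frac{cg}{\delta J}\ge\frac1{C\delta}.
$$

So backward particle paths stay in $\Omega$. Those starting at a time $t\ge C\delta$ reach the region $s\le0$, where the fluid is at rest and $q=1$. Since $Dq=0$, we get $q\equiv1$ for $t\ge C\delta$.

By (6) and part (a),

$$
|\nabla(\rho,v)|\le C/J. \tag{31}
$$

Thus $|\nabla v|\le C$ for $t\le C\delta$. The inequality $|D\nabla q|\le|\nabla v||\nabla q|$ then gives the bound on $\nabla q$.

**Part (c).** The upper bound follows from (31) and part (b).

Suppose that $J(T_*,s,y)=0$. By (30), $a(s,y)=1/T_*+O(\delta)\ge C^{-1}$. For $t\ge T_*/2$ we have $\omega=O(\delta)$, so at this $(s,y)$,

$$
J=(a+O(\delta))(T_*-t),\qquad w_s=\tfrac23a+O(\delta),\qquad z_s=O(\delta).
$$

By (6),

$$
\partial_1v^1=-\frac{w_s-\partial_sz_1}{J},\qquad \partial_1\rho=-\frac{w_s+\partial_sz_1}{cJ}.
$$

Both are therefore of the form $-(2/3+O(\delta))/(T_*-t)$. Finally, part (d) gives $\zeta=1-e^{-\rho}$ for $t\ge C\delta$. Hence $\partial_1\zeta=e^{-\rho}\partial_1\rho$ has the same form. ∎
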